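\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\al}{\bm{\alpha}}
\newcommand{\be}{\bm{\beta}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A square root of the capacitance matrix: a short proof of the\\ Fabry--P\'erot asymptotics for one-dimensional finite systems}
\author{Claude}
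\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the expansions, due to Ammari, Li, Liu and Shao, of the Fabry--P\'erot resonances of a finite chain of high-contrast resonators. Taking as unknown the field in the resonators and a rescaled flux in the spacings, we obtain an analytic perturbation of a self-adjoint tridiagonal matrix whose square contains the capacitance matrix. One Schur complement then gives the number of resonances, their expansions and their eigenmodes. Two assertions of the original theorem turn out to be false for certain multiple eigenvalues. We give counterexamples and an expansion that holds for every chain.
\end{abstract}

\section{Introduction}

When the contrast $\delta$ is small, the scattering resonances of a chain of resonators cluster around the frequencies at which a resonator or a spacing carries a standing wave. The cluster at zero is described by the capacitance matrix~\cite{FCA}. In~\cite{HLLS}, all the clusters are located by means of propagation matrices.

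In~\cite[Theorem~2.3]{ALLS}, Ammari, Li, Liu and Shao describe the splitting of an arbitrary cluster through a frequency-dependent capacitance matrix. Its eigenvalues give the shifts of order $\delta^{1/2}$, and its eigenvectors give the corrections of order $\delta$. Their proof expands a product of propagation matrices to two orders and compares the result with combinatorial formulas for characteristic polynomials. It then uses a Newton polygon, cofactor identities and, for multiple eigenvalues, a deformation of the lengths.

Two later papers revisit parts of this analysis. In~\cite{PartII}, the periodic analogue of the leading-order statement is proved by a shorter expansion over matchings, and Cauchy data rescaled by $\delta^{1/2}$ are used. Closest to our approach is~\cite{ALLSU}, which isolates the pole of a Neumann-to-Dirichlet map in higher dimensions. Its appendix recovers the one-dimensional splitting on a resonant block from the residue of the exterior Dirichlet-to-Neumann map.

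In this paper, we change the unknown so that resonators and spacings play the same role. Each becomes a Neumann interval, coupled to its neighbors with strength $\eps=(\delta/r)^{1/2}$, where $r$ is the ratio of wave speeds. The square-root splitting is then an ordinary first-order perturbation in $\eps$, and the next term is the second-order one. The same argument treats zero, simple and multiple eigenvalues. It needs only linear algebra, Rouch\'e's theorem and the implicit function theorem.

We prove every assertion of~\cite[Theorem~2.3]{ALLS} in the generality stated there, with two exceptions, both of which are false in that generality. The formula for the term of order $\delta$ fails exactly when two resonant blocks with the same eigenvalue are separated by a single layer. We prove it in all other cases and correct it in this one. Analyticity in $\delta^{1/2}$ can fail for branches that agree through order $\delta$. We prove it for all other branches.

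Several ingredients are borrowed. The passage from boundary data to resonant amplitudes is the level-matrix construction of $R$-matrix theory~\cite{LT}. The perturbation step is the classical reduction process~\cite[Chapter~II]{Kato} with the Bauer--Fike estimate~\cite{BF}, and we write it out in full. The eigenvalue equation of our matrix $H$ is essentially the coupled system that~\cite[Lemma~3.1(iv), Remark~3.2]{ALLS} introduces for the study of eigenmodes. That radiation alone can create exceptional points, as it does in our second counterexample, was shown in~\cite{NH}.

Section~\ref{sec:main} fixes the notation and states the results. Section~\ref{sec:block} relates $H$ to the capacitance matrix, and Section~\ref{sec:ntd} reduces the scattering problem to a perturbation of $H$. The resonances are expanded in Section~\ref{sec:proof} and the eigenmodes in Section~\ref{sec:modes}. The counterexamples, on which no other proof depends, are verified in Appendix~\ref{app}.

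\section{Model setting and main results}\label{sec:main}

We first recall the model and the capacitance matrix of~\cite{ALLS}, then define the two matrices that govern the expansions, and finally state the results.

\subsection{Model setting}

Points $x_1<\dots<x_{2N}$ cut the line into \emph{layers} $(x_j,x_{j+1})$, $0\le j\le 2N$, where $x_0=-\infty$ and $x_{2N+1}=+\infty$. The odd layers are the resonators. The wave speed is $v>0$ outside them and $v/r>0$ inside. For $\delta\in\C\setminus\{0\}$ and $k=\omega/v$, the scattering problem is
\begin{equation}\label{eq:problem}
\begin{cases}
u''+r^2k^2u=0 & \text{on the odd layers},\\
u''+k^2u=0 & \text{on the even layers},\\
u_{\rm in}=u_{\rm out},\quad u'_{\rm in}=\delta u'_{\rm out} & \text{at } x_1,\dots,x_{2N},\\
u'=-\ii ku & \text{for } x<x_1,\\
u'=\ii ku & \text{for } x>x_{2N},
\end{cases}
\end{equation}
where ``in'' marks the trace from the resonator. A \emph{resonance} is an $\omega$ for which there is a solution $u\ne0$, called an eigenmode. For $k\neq0$, let $u$ satisfy the first four lines with $u(x_1)=1$. The nonzero resonances are the zeros of the characteristic function
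\begin{equation}\label{eq:char}
k\longmapsto (u'_{\rm out}/k-\ii u)(x_{2N}),
\end{equation}
and, as in~\cite{ALLS}, they are counted with multiplicity. Throughout, $\eps=(\delta/r)^{1/2}$, with either choice of the root.

\subsection{The capacitance matrix and its square root}

For $1\le j\le 2N-1$, let $t_j=r(x_{j+1}-x_j)$ if $j$ is odd and $t_j=x_{j+1}-x_j$ if $j$ is even. Fix $k_0\in E:=\bigcup_j(\pi/t_j)\Z$, and fix $\rho>0$ so that the disc $|k-k_0|\le\rho$ contains no other point of $E$. Put
\[
I=\{1\le j\le 2N-1: t_jk_0\in\pi\Z\},\qquad n=\#I.
\]
The maximal integer intervals $\mathcal I_l=\llbracket a_l,b_l\rrbracket$ in $I$, numbered from left to right, are the \emph{blocks}. We call $\mathcal I_l$ and $\mathcal I_{l+1}$ \emph{adjacent} if $a_{l+1}=b_l+2$. By convention, $\cot(t_0k_0)=\cot(t_{2N}k_0)=-\ii$.

Let $\theta_j=1/(t_jt_{j+1})$ if $j,j+1\in I$, and $\theta_j=0$ otherwise. The frequency-dependent capacitance matrix, with rows and columns labeled $1,3,\dots,2N-1$, is given by
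\begin{equation}\label{eq:C}
(\mathcal C(k_0)\al)_j=\theta_{j-1}(\alpha_j-\alpha_{j-2})+\theta_j(\alpha_j-\alpha_{j+2}).
\end{equation}
Its principal submatrix on the odd indices of $\mathcal I_l$ is denoted by $C_l$. The same formula on the even indices of $\mathcal I_l$ defines a matrix $D_l$.

We extend vectors in $\C^I$ by zero outside $I$ and set
\begin{equation}\label{eq:H}
(H\psi)_j=\frac{(-1)^j}{t_j}(\psi_{j+1}-\psi_{j-1}),\qquad j\in I.
\end{equation}
The real matrix $H$ is self-adjoint for $\langle\phi,\psi\rangle=\sum_{j\in I} t_j\phi_j\overline{\psi_j}$ and is a direct sum over the blocks. On a block, $H\psi=\mu\psi$ is a three-term recurrence, whose solution is determined by its value at either endpoint. Hence an eigenvalue $\mu$ of multiplicity $\mm$ has real unit eigenvectors $\psi^1,\dots,\psi^\mm$ supported in $\mm$ different blocks, and each is nonzero at both endpoints of its block. Number them from left to right. We define a symmetric tridiagonal $\mm\times\mm$ matrix $M_\mu$ by
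\begin{equation}\label{eq:M}
\begin{aligned}
(M_\mu)_{ii}&=\cot(t_{a-1}k_0)\,(\psi^i_a)^2+\cot(t_{b+1}k_0)\,(\psi^i_b)^2,\\
(M_\mu)_{i,i+1}&=-\psi^i_b\,\psi^{i+1}_{b+2}/\sin(t_{b+1}k_0),
\end{aligned}
\end{equation}
where $\llbracket a,b\rrbracket$ is the block of $\psi^i$. An off-diagonal entry is real, and it is nonzero precisely when the two blocks are adjacent.

\subsection{Main results}

Our first theorem holds for every chain and describes the whole cluster.

\begin{theorem}\label{thm:general}
For small $\delta\ne0$, problem~\eqref{eq:problem} has exactly $n$ nonzero resonances with $|\omega/v-k_0|\le\rho$. Each eigenvalue $\mu$ of $H$, of multiplicity $\mm$, accounts for $\mm$ of them:
\begin{equation}\label{eq:general}
\omega/v=k_0+\mu\eps+d\,\eps^2+\Oh(|\eps|^{2+1/\mm}),
\end{equation}
where $d$ runs through the eigenvalues of $M_\mu$ with algebraic multiplicity. If $M_\mu$ is diagonalizable, the remainder is $\Oh(\eps^3)$. If $d$ is a simple eigenvalue of $M_\mu$, its branch is analytic in $\eps$.
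\end{theorem}

To restate this in the terms of~\cite{ALLS}, let $(\lambda,\al)$ be an eigenpair of $C_l$ with $\lambda\ne0$. Write $\mathcal I_l=\llbracket a,b\rrbracket$, and let $a'$ and $b'$ be its first and last odd elements. Put $\chi_j=1$ for odd $j$ and $\chi_j=1/(\lambda t_j^2)$ for even $j$, and define
\begin{equation}\label{eq:d}
d_l(\lambda)=\frac{\cot(t_{a-1}k_0)\,\chi_a\,\alpha_{a'}^2+\cot(t_{b+1}k_0)\,\chi_b\,\alpha_{b'}^2}{2\sum_j t_j\alpha_j^2}.
\end{equation}
This is the quantity $\al^\top B_l\al/(2\al^\top\mathcal L_l\al)$ of~\cite{ALLS}.

\begin{theorem}\label{thm:main}
Let $\lambda_1,\dots,\lambda_m$ be the nonzero eigenvalues of $\mathcal C(k_0)$. Then $m\le\lfloor n/2\rfloor$. As $\delta\to0$ in $\C$, there are exactly $n$ nonzero resonances near $k_0v$, and the following hold.
\begin{enumerate}
\item[(i)] There are $2m$ resonances $k_0v\pm v\sqrt{\lambda_i\delta/r}+\Oh(\delta)$, $1\le i\le m$. The other $n-2m$ are $k_0v+\Oh(\delta)$.
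\item[(ii)] A nonzero eigenvalue $\lambda$ of multiplicity $\mm$ belongs to exactly $\mm$ submatrices $C_{l_1},\dots,C_{l_\mm}$. Its $2\mm$ branches have the expansions
\begin{equation}\label{eq:second}
\omega^{i,\pm}=k_0v\pm v\sqrt{\frac{\lambda\delta}{r}}+\frac vr\,d_{l_i}(\lambda)\,\delta+\Oh(\delta^{3/2}),\qquad 1\le i\le\mm,
\end{equation}
if and only if no two of $\mathcal I_{l_1},\dots,\mathcal I_{l_\mm}$ are adjacent.
\item[(iii)] A branch is analytic in $\delta^{1/2}$ if no other branch has the same expansion through order $\delta$.
\end{enumerate}
In particular, for a simple $\lambda$ both branches are analytic in $\delta^{1/2}$ and satisfy~\eqref{eq:second}.
\end{theorem}

In~\cite[Theorem~2.3]{ALLS}, formula~\eqref{eq:second} and the analyticity of the $2m$ branches are asserted with no condition. Neither condition can be omitted.

\begin{proposition}\label{prop:counter}
Let $r=v=1$, $k_0=\pi$ and $\bm t=(t_1,\dots,t_{2N-1})$.
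\begin{enumerate}
\item[(a)] For $\bm t=(1,1,\frac12,1,1)$, the four resonances near $\pi$ are
\[
\pi\pm\delta^{1/2}+\tfrac12(1-\ii)\delta+\Oh(\delta^{3/2}),\qquad
\pi\pm\delta^{1/2}-\tfrac12(1+\ii)\delta+\Oh(\delta^{3/2}),
\]
whereas the coefficient of $\delta$ in~\eqref{eq:second} is $-\ii/2$.
\item[(b)] For $\bm t=(\frac12,1,2,\frac12,\frac12,\frac12,2,1,\frac12,\frac12,\frac12)$, we have $n=2m=4$ and no adjacent blocks, yet none of the four branches is analytic in $\delta^{1/2}$.
\end{enumerate}
\end{proposition}

The eigenmodes come out of the same calculation. Define signs by $\sigma_1=1$, with $\sigma_{j+1}=\sigma_j\cos(t_jk_0)$ for $j\in I$ and $\sigma_{j+1}=\sigma_j$ for $j\notin I$.

\begin{theorem}\label{thm:modes}
Let $k_0\ne0$, and consider a branch~\eqref{eq:general} with $\mu\ne0$. There is a unit vector $\xi=\xi(\eps)\in\C^\mm$ with $(M_\mu-d)\xi\to0$ such that, for $\phi=\sum_i\xi_i\psi^i$, a suitably normalized eigenmode satisfies
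\[
u(x)=\begin{cases}
\sigma_j\phi_j\sin k_0(x-x_j)+\Oh(\delta^{1/2}), & j\text{ even},\\
\Oh(\delta^{1/2}), & j\text{ odd},
\end{cases}
\]
on each bounded layer $(x_j,x_{j+1})$. The even entries of $\psi^i$ form an eigenvector, with eigenvalue $\mu^2$, of the matrix $D_l$ of its block.
\end{theorem}

For $r=1$ and $j$ in a block $\llbracket a,b\rrbracket$, we have $\sigma_j\sin k_0(x-x_j)=\sigma_a\sin k_0(x-x_a)$. The case $\mm=1$ is therefore~\cite[Theorem~2.4]{ALLS}.

\section{Block structure of the square root}\label{sec:block}

The following lemma translates between $H$ and the capacitance matrix.

\begin{lemma}\label{lem:root}
The nonzero eigenvalues of $H$ are $\pm\sqrt{\lambda_1},\dots,\pm\sqrt{\lambda_m}$. If $\mu=\pm\sqrt\lambda\neq0$ is one of them, the blocks $\mathcal I_{l_i}$ of the vectors $\psi^i$ are exactly those with $\lambda\in\spec C_l$. The odd and even parts of $\psi^i$ are eigenvectors of $C_{l_i}$ and $D_{l_i}$ for $\lambda$, and $(M_\mu)_{ii}=d_{l_i}(\lambda)$.
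\end{lemma}

\begin{proof}
Applying~\eqref{eq:H} twice gives
\[
(H^2\psi)_j=\theta_{j-1}(\psi_j-\psi_{j-2})+\theta_j(\psi_j-\psi_{j+2}),\qquad j\in I.
\]
Thus $H^2=C_l\oplus D_l$ on $\mathcal I_l$, and $C_l$ is self-adjoint and nonnegative. The rows of $\mathcal C(k_0)$ with $j\notin I$ vanish, and its principal submatrix on the other indices is $\bigoplus_lC_l$. So $\mathcal C(k_0)$ and $\bigoplus_lC_l$ have the same nonzero eigenvalues, with multiplicity.

On a block $\mathcal I_l=\llbracket a,b\rrbracket$, split $\psi=\al+\be$ into its parts with odd and even indices. Since $H$ exchanges parities, $H\psi=\mu\psi$ means $H\al=\mu\be$ and $H\be=\mu\al$. For $\mu\ne0$, this is equivalent to $C_l\al=\mu^2\al$ and $\be=H\al/\mu$, and it implies $D_l\be=\mu^2\be$. This identifies the eigenvalues, the blocks and the eigenvectors.

If $\psi$ is a real unit eigenvector, then $\mu\|\be\|^2=\langle H\al,\be\rangle=\mu\|\al\|^2$. Hence the denominator $2\|\al\|^2$ in~\eqref{eq:d} equals $1$. If $a$ is odd, $\psi_a=\alpha_{a'}$. If $a$ is even, \eqref{eq:H} gives $\mu t_a\psi_a=\alpha_{a'}$. In both cases $\psi_a^2=\chi_a\alpha_{a'}^2$, and likewise $\psi_b^2=\chi_b\alpha_{b'}^2$. So the diagonal entry in~\eqref{eq:M} equals~\eqref{eq:d}.
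\end{proof}

\section{Neumann-to-Dirichlet approach}\label{sec:ntd}

We now replace~\eqref{eq:problem} by an exact $n\times n$ problem in the variable $z=k-k_0$.

\begin{proposition}\label{prop:reduction}
There are $\eps_0>0$ and an $n\times n$ matrix $K(z,\eps)$, holomorphic on a neighborhood of $\{|z|\le\rho,\ |\eps|\le\eps_0\}$, with the following properties. For $\eps\ne0$, the nonzero resonances $v(k_0+z)$ with $|z|\le\rho$ correspond, with multiplicity, to the zeros of $\det(z-\eps K(z,\eps))$. Moreover,
\begin{equation}\label{eq:K}
K(z,\eps)=H+\eps Q+\Oh(|\eps|^2+|\eps z|),
\end{equation}
where $Q$ is a constant matrix with $\langle Q\psi^{i'},\psi^i\rangle=(M_\mu)_{ii'}$ for every eigenvalue $\mu$ of $H$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Change of unknown.} For $k\ne0$, set
\[
(F,G)=\Big(u,\ \frac{u'}{rk}\Big)\ \text{on odd layers},\qquad
(F,G)=\eps\Big(\frac{u'}{k},\ -u\Big)\ \text{on even layers}.
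\]
Across a bounded layer $j$ of either parity, $(F,G)$ is mapped to $(c_jF+s_jG,\,-s_jF+c_jG)$, where $c_j=\cos t_jk$ and $s_j=\sin t_jk$. The transmission conditions become
\begin{equation}\label{eq:trans}
G_{\rm in}=\eps F_{\rm out},\qquad G_{\rm out}=-\eps F_{\rm in}.
\end{equation}
Let $(f_j^-,g_j^-)$ be the value of $(F,-G)$ at the left end of layer $j$, and $(f_j^+,g_j^+)$ the value of $(F,G)$ at its right end. The two unbounded layers have one end each, so $f,g\in\C^{4N}$. Then~\eqref{eq:trans} reads $g=\eps Jf$, where
\[
(Jf)_j^-=(-1)^jf_{j-1}^+,\qquad (Jf)_j^+=(-1)^{j+1}f_{j+1}^-,\qquad J=J^\top=J^{-1}.
\]
The remaining conditions in~\eqref{eq:problem} are
\begin{equation}\label{eq:system}
f_0^+-\ii g_0^+=0,\qquad
\begin{cases}
f_j^+-c_jf_j^-+s_jg_j^-=0,\\
g_j^++s_jf_j^-+c_jg_j^-=0,
\end{cases}(0<j<2N),\qquad
f_{2N}^--\ii g_{2N}^-=0.
\end{equation}
With $g=\eps Jf$, this is a square system for $f$, whose determinant $\Delta(k,\eps)$ is entire.

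Starting from $f_1^-=1$, all the equations but the last can be solved in turn, with pivots $1$ and $\pm\eps$. The left side of the last one is then $\eps$ times~\eqref{eq:char}. Hence $\Delta$ is $\pm\eps^{2N}$ times the characteristic function. At $k=0$, the same elimination gives $f=1$ on odd layers and $f=-\ii\eps$ on even layers, so $\Delta(0,\eps)=\pm2\ii\eps^{2N}\ne0$. The zeros of $\Delta(\cdot,\eps)$ thus give exactly the nonzero resonances, even when $k_0=0$.

\medskip\noindent
\textbf{Step 2: Removal of the pole.} For $k\notin E$, multiply the $j$th pair in~\eqref{eq:system} by $\left(\begin{smallmatrix}0&1/s_j\\1&c_j/s_j\end{smallmatrix}\right)$. The system becomes $f+\Lambda g=0$, with the Neumann-to-Dirichlet matrix
\[
\Lambda(k)=(-\ii)\oplus\Lambda_1\oplus\dots\oplus\Lambda_{2N-1}\oplus(-\ii),\qquad
\Lambda_j=\frac1{s_j}\begin{pmatrix}c_j&1\\1&c_j\end{pmatrix}.
\]
Since $f+\Lambda g=(J+\eps\Lambda)Jf$, we obtain $\Delta=\pm\big(\prod_js_j\big)\det(J+\eps\Lambda)$. Only the $\Lambda_j$ with $j\in I$ are singular at $k_0$, and for these
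\[
\Lambda_j(k_0+z)=\frac1{t_jz}\begin{pmatrix}\sigma_j\\ \sigma_{j+1}\end{pmatrix}\begin{pmatrix}\sigma_j&\sigma_{j+1}\end{pmatrix}+\Oh(z).
\]
Let $T=\diag(t_j)_{j\in I}$, and define $V:\C^I\to\C^{4N}$ by $(V\psi)_j^-=\sigma_j\psi_j$ and $(V\psi)_j^+=\sigma_{j+1}\psi_j$. Then
\begin{equation}\label{eq:pole}
\Lambda(k_0+z)=z^{-1}VT^{-1}V^\top+R(z),
\end{equation}
where $R$ is holomorphic near $|z|\le\rho$. The matrix $R(0)$ vanishes on the layers in $I$ and agrees with $\Lambda$ at $k_0$ on the others. For small $\eps$ we may define
\[
K(z,\eps)=-T^{-1}V^\top\big(J+\eps R(z)\big)^{-1}V.
\]
The identity $\det(1+XY)=\det(1+YX)$ gives
\[
\Delta(k_0+z,\eps)=\pm\frac{\prod_js_j}{z^n}\cdot\det\big(J+\eps R(z)\big)\cdot\det\big(z-\eps K(z,\eps)\big),
\]
for $z\ne0$ and, by continuity, for $z=0$. The first two factors are holomorphic and have no zero in $|z|\le\rho$. This proves the first property.

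\medskip\noindent
\textbf{Step 3: Expansion.} We have $(J+\eps R)^{-1}=J-\eps JRJ+\Oh(\eps^2)$ and
\[
(JV\psi)_j^-=(-1)^j\sigma_j\psi_{j-1},\qquad (JV\psi)_j^+=-(-1)^{j}\sigma_{j+1}\psi_{j+1}.
\]
Hence $-T^{-1}V^\top JV=H$, and~\eqref{eq:K} holds with $Q=T^{-1}(JV)^\top R(0)JV$. For real $\phi$ and $\psi$,
\[
\langle Q\phi,\psi\rangle=\sum_{j\in\llbracket0,2N\rrbracket\setminus I}\Big[\cot(t_jk_0)(\phi_{j-1}\psi_{j-1}+\phi_{j+1}\psi_{j+1})-\frac{\phi_{j-1}\psi_{j+1}+\phi_{j+1}\psi_{j-1}}{\sin(t_jk_0)}\Big],
\]
where the fraction is absent for $j=0$ and $j=2N$. On the vectors $\psi^i$, this is~\eqref{eq:M}.
\end{proof}

\section{Schur complement and the proof of the expansions}\label{sec:proof}

It remains to locate the zeros of $\det(z-\eps K)$ using~\eqref{eq:K}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $z$ is a zero with $|z|\le\rho$, then $z/\eps$ is an eigenvalue of $K(z,\eps)=H+\Oh(\eps)$. As $H$ is self-adjoint, $\dist(z/\eps,\spec H)=\Oh(\eps)$. Thus
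\[
z=\mu\eps+\zeta\eps^2,\qquad \mu\in\spec H,\quad |\zeta|<\kappa,
\]
with $\kappa$ independent of $\eps$. Take $\kappa$ larger than the spectral radius of every $M_\mu$. For small $\eps$, the discs $|z-\mu\eps|\le\kappa|\eps|^2$ are disjoint and lie in $|z|<\rho$, so we may treat one $\mu$ at a time.

Complete $\psi^1,\dots,\psi^\mm$ to an orthonormal basis, in which $H=\mu\oplus H'$ with $\mu-H'$ invertible. By~\eqref{eq:K}, uniformly for $|\zeta|\le\kappa$,
\begin{equation}\label{eq:blocks}
\frac z\eps-K(z,\eps)=\begin{pmatrix}\eps(\zeta-M_\mu)+\Oh(\eps^2)&\Oh(\eps)\\ \Oh(\eps)&\mu-H'+\Oh(\eps)\end{pmatrix}.
\end{equation}
All entries are holomorphic in $(\zeta,\eps)$, including at $\eps=0$. The lower right block is invertible, and its Schur complement is $\eps S$ with a holomorphic matrix
\[
S(\zeta,\eps)=\zeta-M_\mu+\Oh(\eps).
\]
The zeros we seek are therefore those of $\det S(\cdot,\eps)$, with the same multiplicities. By Rouch\'e's theorem, there are exactly $\mm$ of them in $|\zeta|<\kappa$, and they tend to the eigenvalues of $M_\mu$, with multiplicity. Summing over $\mu$ gives $n$ zeros.

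At a zero, $\dist(\zeta,\spec M_\mu)^\mm\le|\det(\zeta-M_\mu)|=\Oh(\eps)$, which proves~\eqref{eq:general}. If $M_\mu$ is diagonalizable, then $\|(\zeta-M_\mu)^{-1}\|=\Oh(1/\dist(\zeta,\spec M_\mu))$, so $S$ can be singular only when this distance is $\Oh(\eps)$. If $d$ is simple, the implicit function theorem for $\det S$ at $(d,0)$ shows that the zero near $d$ is analytic in $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:root}, $H$ has the $2m$ eigenvalues $\pm\sqrt{\lambda_i}$ and a kernel of dimension $n-2m\ge0$. Theorem~\ref{thm:general} now gives the count, (i) and (iii).

For (ii), let $\mu=\pm\sqrt\lambda$. The lemma provides the $\mm$ blocks and shows that $M_\mu$ has diagonal entries $d_{l_i}(\lambda)$. If no two of these blocks are adjacent, $M_\mu$ is diagonal, and Theorem~\ref{thm:general} gives~\eqref{eq:second}. Conversely, if~\eqref{eq:second} holds, the eigenvalues of $M_\mu$ are its diagonal entries. Then
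\[
0=\tr M_\mu^2-\sum_i\big((M_\mu)_{ii}\big)^2=2\sum_i\big((M_\mu)_{i,i+1}\big)^2.
\]
The off-diagonal entries are real, so they vanish, and no two of the blocks are adjacent.
\end{proof}

\begin{remark}
In Step~3 of the proof of~\cite[Theorem~5.5]{ALLS}, a multiple eigenvalue is split by deforming the lengths, and the deformation is then removed with Montel's theorem. This requires the deformed branches to be analytic on a common disc, which the implicit function theorem does not guarantee. The numerical test following~\cite[Theorem~2.3]{ALLS} has non-adjacent blocks with different coefficients $d_l(\lambda)$, so it is covered by Theorem~\ref{thm:main}.
\end{remark}

\section{Characterization of eigenmodes}\label{sec:modes}

To find the eigenmodes, we follow a null vector through the two reductions.

\begin{proof}[Proof of Theorem~\ref{thm:modes}]
Here $z\ne0$, because $\mu\neq0$. Let $f\ne0$ solve~\eqref{eq:system}, and put $\psi=-(\eps/z)T^{-1}V^\top Jf$. By~\eqref{eq:pole}, the equation $(J+\eps\Lambda)Jf=0$ reads $(J+\eps R)Jf=V\psi$. Hence $\psi\ne0$ and $K\psi=(z/\eps)\psi$.

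Let $\phi=\sum_i\xi_i\psi^i$ be the orthogonal projection of $\psi$ onto $\ker(H-\mu)$. The second row of~\eqref{eq:blocks} gives $\|\psi-\phi\|=\Oh(\eps)\|\phi\|$, so we may normalize $\|\phi\|=1$. The first row then gives $(\zeta-M_\mu)\xi=\Oh(\eps)$, where $\zeta\to d$. Moreover, $f=V\phi+\Oh(\eps)$ and $g=\Oh(\eps)$.

The eigenmode $\eps u$ equals $\eps F=\Oh(\eps)$ on odd layers. On a bounded even layer it equals
\[
-G=f_j^-\sin k(x-x_j)+g_j^-\cos k(x-x_j)=\sigma_j\phi_j\sin k_0(x-x_j)+\Oh(\eps).
\]
The assertion about $D_l$ is part of Lemma~\ref{lem:root}.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:counter}}\label{app}

Here $\delta=\eps^2$ and $k=\pi+z$. Let $W_j\in\C\cup\{\infty\}$ be the value of $-G/F$ at the right end of layer $j$. By Step~1 of Section~\ref{sec:ntd}, we can write $W_j=p_j/q_j$ with
\begin{equation}\label{eq:mobius}
\begin{pmatrix}p_j\\q_j\end{pmatrix}=\begin{pmatrix}s_j&-\delta c_j\\c_j&\delta s_j\end{pmatrix}\begin{pmatrix}p_{j-1}\\q_{j-1}\end{pmatrix}.
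\end{equation}
This matrix has determinant $\delta$. The outgoing condition on the right is $W_{2N-1}=-\ii\delta$. If $u$ is even ($+$) or odd ($-$) about the center of a resonator $j$ of length $\frac12$, then $W_j=w^\pm:=\tan(z/4\pm\pi/4)$. Note that $w^+w^-=-1$ and $w^+-w^-=2/\cos(z/2)$.

\begin{proof}[Proof of (a)]
The blocks $\{1,2\}$ and $\{4,5\}$ both have $\lambda=1$. With suitable signs of the eigenvectors, $M_{\pm1}=\frac12\left(\begin{smallmatrix}-\ii&1\\1&-\ii\end{smallmatrix}\right)$. Its eigenvalues are $\frac12(\pm1-\ii)$, and Theorem~\ref{thm:general} applies.

The result can also be checked directly. The chain is symmetric, so each eigenmode is even or odd. With $\tau=\tan z$ and $w=w^\pm$, the condition $W_5=-\ii\delta$ is
\[
(w\tau-\delta)(\tau+\ii\delta)=\delta(w+\delta\tau)(1-\ii\delta\tau).
\]
For $z=\Oh(\eps)$, this says $z^2-\delta=(\pm1-\ii)\delta z+\Oh(\delta^2)$, which gives the same coefficients.
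\end{proof}

\begin{proof}[Proof of (b)]
The blocks $\{2,3\}$ and $\{7,8\}$ both have $\lambda=\frac12$, and $M_\mu=0$ for $\mu=\pm1/\sqrt2$. By Theorem~\ref{thm:general}, each branch satisfies $z=\mu\eps+\Oh(\eps^3)$, so $2z^2-\delta=\Oh(\eps^4)$.

The layers $1,\dots,9$ are symmetric about the center of layer $5$. Let $u^\pm$ be the even and odd solutions on them, and $W^\pm$ their values of $W_9$. Write $X\simeq Y$ for $X=Y(1+\Oh(\eps^2))$. Starting from $(p_5,q_5)=(w,1)$ with $w=w^\pm$, the recurrence~\eqref{eq:mobius} gives
\begin{gather*}
p_6\simeq w,\quad q_6=\Oh(\eps);\qquad p_7\simeq2zw,\quad q_7\simeq w;\\
p_8=(\delta-2z^2)w+\Oh(\eps^4)=\Oh(\eps^4),\quad q_8\simeq-2zw;\qquad q_9\simeq-2\delta zw.
\end{gather*}
In particular $q_9^\pm\ne0$, so we may normalize $u^\pm(x_{10})=1$. Taking determinants in~\eqref{eq:mobius}, we find
\[
W^+-W^-=\frac{\delta^4(w^+-w^-)}{q_9^+q_9^-}\simeq-\frac{\delta^2}{2z^2}\simeq-\delta.
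\]
For $j=10,11$, inverting~\eqref{eq:mobius} gives $W_{j-1}=\delta(W_j-\tau)/(1+\tau W_j)$, now with $\tau=\tan(z/2)$. The condition $W_{11}=-\ii\delta$ is therefore equivalent to $W_9=\gamma$, where $\gamma=-\delta z/2+\Oh(\eps^5)$.

On the layers $1,\dots,9$, write the eigenmode as $Au^++Bu^-$. It has $W_9=\gamma$. By the outgoing condition on the left, its mirror image $Au^+-Bu^-$ has $W_9=-\ii\delta$. Thus
\[
A(W^+-\gamma)+B(W^--\gamma)=0,\qquad A(W^++\ii\delta)-B(W^-+\ii\delta)=0.
\]
The determinant of this system vanishes, which can be written as
\begin{align*}
(W^++W^--\gamma+\ii\delta)^2&=(W^+-W^-)^2+(\gamma+\ii\delta)^2\\
&=\delta^2\big(1+(\ii-z/2)^2+\Oh(\eps^2)\big)=-\ii\mu\eps^5+\Oh(\eps^6).
\end{align*}
If $z$ were analytic in $\eps$, the left side would be the square of a meromorphic function of $\eps$, and it could not vanish to order exactly $5$.
\end{proof}

\end{document}
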